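\documentclass[pre,aps,twocolumn,floatfix]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\prt}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\oc}{\overline{c}}
\newcommand{\orr}{\overline{r}}
\newcommand{\op}{\overline{p}}
\newcommand{\orho}{\overline{\rho}}

\begin{document}

\title{Number of solitons produced from a two-component pulse in the
generalized NLS equation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the number of solitons produced from a wide pulse with
independent initial distributions of the density and the flow velocity, when
the pulse obeys a defocusing generalized nonlinear Schr\"odinger equation. If
the pulse splits into two counter-propagating waves before it breaks, this
number is the integral of a conserved density of the Euler equations. We find
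this density for a general nonlinearity and express it through a Legendre
function for the power law. The formula is as accurate as the known one for
simple waves, and it is free of the large wave number approximation used so
far for two-component pulses. We also give an explicit test of the splitting
condition and show how the counting of crests at the edge of the dispersive
shock fails without it.
\end{abstract}

\maketitle

\section{Introduction}

A wide and strong disturbance of a medium which supports solitons usually
ends its evolution as a long train of them. The number $N$ of solitons in the
train is easy to observe, and for $N\gg1$ it is natural to ask for a formula
that gives it directly in terms of the initial distributions. We shall
discuss this question for dark solitons of the generalized NLS (gNLS) equation
\begin{equation}\label{gNLS}
  i\psi_t+\tfrac12\psi_{xx}-f(|\psi|^2)\psi=0,\qquad f'>0 .
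\end{equation}
Its initial data consist of two functions, the density $\rho=|\psi|^2$ and
the flow velocity $u=(\arg\psi)_x$, which take the background values
$\rho=\orho$, $u=0$ outside the pulse.

For completely integrable equations the answer follows from the
quasiclassical count of eigenvalues of a linear spectral problem. This gives
Karpman's formula \cite{karpman}
\begin{equation}\label{karpman}
  N=\frac1\pi\int\sqrt{w(x,0)}\,dx
\end{equation}
for the KdV equation $w_t+6ww_x+w_{xxx}=0$. For the standard NLS equation,
$f(\rho)=\rho$, the number of solitons in the right-going train is
\cite{JLM,kku}
\begin{equation}\label{JLM}
  N_+=\frac1\pi\int\sqrt{(\orr_+-r_+)(\orr_+-r_-)}\,dx ,
\end{equation}
where $r_\pm=u/2\pm\sqrt\rho$ are taken at $t=0$ and $\orr_+=\sqrt{\orho}$.
Both initial functions enter Eq.~(\ref{JLM}) independently.

In the absence of a spectral problem one turns to the Gurevich-Pitaevskii
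theory \cite{gp73} of dispersive shock waves (DSWs), in which the solitons are
the crests of a modulated wave formed after wave breaking. El \cite{el05}
found the wave number $k_s$ at the small-amplitude edge of a DSW that borders
on a simple wave, i.e., on a flow with one Riemann invariant constant. By
continuing $k_s$ into the smooth part of the pulse, the authors of
Refs.~\cite{egkkk,egs} arrived at the formula
\begin{equation}\label{simple}
  N=\frac1{2\pi}\int k_s\,dx ,
\end{equation}
which was later tested in experiments with a viscous fluid conduit
\cite{maiden}. A more direct route \cite{kamch20} starts from the rate
\cite{gp87}
\begin{equation}\label{rate}
  \frac{dN}{dt}=\frac1{2\pi}(kv_g-\om)
\end{equation}
at which crests enter the DSW. Here $k$, $\om$ and $v_g$ are the wave number,
the frequency and the group velocity at the edge. Calazans de Brito and
Kamchatnov \cite{cbk} integrated Eq.~(\ref{rate}) for Eq.~(\ref{gNLS}) with
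$f=\rho^p/p$ and obtained Eq.~(\ref{simple}). Their initial pulse is a simple
wave, so that $u$ is a prescribed function of $\rho$. This excludes even a
density dip released from rest. They remarked that a general pulse splits into
two simple waves, but did not relate these waves to the initial data.

Two-component pulses were addressed in Ref.~\cite{kamch23} (see also the
review \cite{kamch25}), where Eq.~(\ref{simple}) was derived for simple waves
by means of the Poincar\'e-Cartan invariant and then extended by replacing
$k_s$ with the wave number $k(\rho,u)$ of a packet on a general background.
However, such a function exists only in the integrable case \cite{sk23}.
Otherwise one has to use the approximation
\begin{equation}\label{largek}
  k^2\approx(q-u)^2-2[f(\rho)+\rho f'(\rho)],
\end{equation}
where $q$ is a constant. It is valid when $k$ is much greater than the sound
velocity, whereas the total number of solitons involves all wave numbers down
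to $k=0$. To our knowledge, this is the best result available for
non-integrable two-component problems.

In this paper, we remove the large-$k$ approximation for pulses which split
before they break. The integrand in the formula for $N$ need not be a wave
number. It only has to be a conserved density of the dispersionless flow
which turns into $k_s$ after the splitting. This requirement is a linear
problem, and we solve it for a general $f$. The result, Eqs.~(\ref{K}) and
(\ref{N}), contains both Eq.~(\ref{JLM}) and Eq.~(\ref{simple}). Like
Ref.~\cite{cbk}, we work in the Gurevich-Pitaevskii approximation, at the
leading order in $1/N$, and we do not prove its validity for
Eq.~(\ref{gNLS}). No further approximation enters the main formula.

\section{Basic formulas}

\subsection{Splitting of the pulse}\label{sec:split}

As long as a wide pulse is smooth, it obeys the Euler equations
$\rho_t+(\rho u)_x=0$, $u_t+uu_x+f'(\rho)\rho_x=0$ with the sound velocity
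$c=\sqrt{\rho f'(\rho)}$. In terms of the Riemann invariants
\begin{equation}\label{riemann}
  r_\pm=\frac u2\pm\sigma,\qquad \sigma=\frac12\int^\rho\frac{c\,d\rho}{\rho},
\end{equation}
they read
\begin{equation}\label{euler}
  \prt_tr_\pm+v_\pm\prt_xr_\pm=0,\qquad v_\pm=u\pm c .
\end{equation}
We write $\prt_\pm=\prt/\prt r_\pm$ and introduce the local exponent of the
nonlinearity
\begin{equation}\label{p}
  p=\frac{dc}{d\sigma}=1+\frac{\rho f''}{f'} ,
\end{equation}
which is constant for $f=\rho^p/p$. Since $u=r_++r_-$ and
$\sigma=(r_+-r_-)/2$, we have
\begin{equation}\label{dv}
  \prt_\pm v_\pm=1+\frac p2,\qquad \prt_\mp v_\pm=1-\frac p2 .
\end{equation}
An overline will denote a background value.

The initial distributions are continuous, piecewise smooth, and equal to
their background values outside a finite interval. We count the right-going
solitons and suppose that $r_+(x,0)$ forms a single well below the level
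$\orr_+$. The second invariant $r_-(x,0)$ may have any shape and may deviate
from $\orr_-$ in either direction. A smooth flow stays in the rectangle
$\mathcal R$ of the $(r_+,r_-)$ plane spanned by the initial ranges of the
two invariants. We require that in $\mathcal R$ the density is positive, $f$
is smooth and $p>-2$. The last inequality is the usual condition of genuine
nonlinearity.

Let $x_L$ be the left end of the well, and let $x_R$ be the right end of the
region where $r_-\neq\orr_-$ at $t=0$. The $v_+$-characteristic $\Gamma_+$
issuing from $x_L$ carries $r_+=\orr_+$, and the $v_-$-characteristic
$\Gamma_-$ issuing from $x_R$ carries $r_-=\orr_-$. They meet at the splitting
time $t_s$ (we put $t_s=0$ if the two waves do not overlap initially). For
$t>t_s$ the whole well is a simple wave with $r_-=\orr_-$. We make two
assumptions.

(i) The flow is smooth for $0\le t<t_s$. A test of this condition in terms of
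the initial data is given in Sec.~\ref{sec:test}.

(ii) The outgoing simple wave evolves as in Ref.~\cite{cbk}. Namely, it breaks
at a moment $t_b\ge t_s$ at its rear boundary $\Gamma_+$. The small-amplitude
edge of the DSW then moves as a linear packet which starts with $k=0$, the flow
ahead of it is the single-valued solution of Eqs.~(\ref{euler}), and every
crest entering the DSW becomes a soliton.

\subsection{Dispersion relation and wave number at the edge}

Right-going linear waves have the frequency
\begin{equation}\label{disp}
  \om=k(u+c\al),\qquad \al=\sqrt{1+\frac{k^2}{4c^2}} ,
\end{equation}
whence $v_g=u+c(2\al-1/\al)$ and
\begin{equation}\label{aux}
\begin{split}
  &v_g-v_\pm=\frac{c(\al\mp1)(2\al\pm1)}{\al},\\
  &\prt_\pm\om=k\left(1\pm\frac p{2\al}\right).
\end{split}
\end{equation}
Along the path of a packet, Eqs.~(\ref{euler}) give
$dr_\pm=(v_g-v_\pm)\prt_xr_\pm\,dt$. The Hamilton equation
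$dk/dt=-\prt_x\om$ therefore takes the form \cite{sk23}
\begin{equation}\label{dk}
  dk=\sum_\pm\frac{\prt_\pm\om}{v_\pm-v_g}\,dr_\pm .
\end{equation}
With the use of Eqs.~(\ref{aux}), $k^2=4c^2(\al^2-1)$ and
$dc=p(dr_+-dr_-)/2$, it can be written as
\begin{equation}\label{dalpha}
\begin{split}
  &2c\,d\al=-\phi_+dr_++\phi_-dr_- ,\\
  &\phi_\pm=\frac{(\al\pm1)[2p\al\pm(2-p)]}{2\al\pm1} .
\end{split}
\end{equation}

On the simple wave $r_-=\orr_-$, Eq.~(\ref{dk}) is El's equation \cite{el05}.
We denote by $k_s(r_+)$ its solution which vanishes on the background,
\begin{equation}\label{El}
  \frac{dk_s^2}{dr_+}=-\frac{4c(\al+1)(2\al+p)}{2\al+1},\qquad k_s(\orr_+)=0 .
\end{equation}
The right-hand side is negative, smooth in $k_s^2$, and grows only as $k_s$
at large $k_s$. Hence $k_s^2$ is smooth on the whole range of $r_+$, positive
for $r_+<\orr_+$, and has a simple zero at $\orr_+$:
\begin{equation}\label{small}
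  k_s^2\approx\tfrac83(2+\op)\,\oc\,(\orr_+-r_+).
\end{equation}
For the frequency $\om_s(r_+)=\om(k_s(r_+),r_+,\orr_-)$, Eq.~(\ref{dk}) gives
\begin{equation}\label{oms}
  \frac{d\om_s}{dr_+}=v_g\frac{dk_s}{dr_+}+\prt_+\om=v_+\frac{dk_s}{dr_+}.
\end{equation}
Thus $\prt_tk_s+\prt_x\om_s=0$ on the simple wave, as was observed in
Ref.~\cite{egs}. Our next task is to continue this conservation law to flows
in which both invariants vary.

\subsection{Conserved density}

Two functions $K(r_+,r_-)$ and $\Omega(r_+,r_-)$ satisfy the conservation law
$\prt_tK+\prt_x\Omega=0$ on smooth solutions of Eqs.~(\ref{euler}) if
\cite{lax71}
\begin{equation}\label{pair}
  \prt_\pm\Omega=v_\pm\prt_\pm K .
\end{equation}
By Eqs.~(\ref{dv}), the compatibility condition of these two equations is
\begin{equation}\label{EPD}
  \prt_+\prt_-K+\frac{2-p}{4c}\,(\prt_+K-\prt_-K)=0 .
\end{equation}
We want $K$ to coincide with $k_s$ in the right-going simple wave and to
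vanish in the left-going one,
\begin{equation}\label{goursat}
  K(r_+,\orr_-)=k_s(r_+),\qquad K(\orr_+,r_-)=0 .
\end{equation}
These data are given on two characteristics of Eq.~(\ref{EPD}), so we have a
Goursat problem. It can be solved by Riemann's method \cite{ch}, which has
also been applied to the dispersionless evolution of pulses
\cite{ludford,ikp}.

The function
\begin{equation}\label{g}
  g=\sqrt{c/\rho},\qquad \prt_\pm\ln g=\mp\frac{2-p}{4c},
\end{equation}
removes the first derivatives from Eq.~(\ref{EPD}). For $Z=gK$ we get
\begin{equation}\label{Z}
  \prt_+\prt_-Z+UZ=0,\qquad U=\frac1{4g}\frac{d^2g}{d\sigma^2}.
\end{equation}
Let $R(r_+,r_-;\xi)$ be the solution of Eq.~(\ref{Z}) which equals unity on
the two lines $r_+=\xi$ and $r_-=\orr_-$. It is given by the series
$R=\sum_{n\ge0}R_n$, where $R_0=1$ and
\begin{equation}\label{series}
  R_{n+1}=\int_{r_+}^{\xi}dr_+'\int_{\orr_-}^{r_-}dr_-'\;
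  U(r_+',r_-')R_n(r_+',r_-';\xi).
\end{equation}
The series converges everywhere in $\mathcal R$ to a smooth function, because
\begin{equation}\label{bound}
  |R_n|\le\frac{\left(\max|U|\,|\xi-r_+|\,|r_--\orr_-|\right)^n}{(n!)^2}
\end{equation}
and similar estimates hold for the derivatives. The solution of our problem is
\begin{equation}\label{K}
\begin{split}
  &K(r_+,r_-)=-\frac1{g(r_+,r_-)}\int_{r_+}^{\orr_+}R(r_+,r_-;\xi)\,h'(\xi)\,d\xi ,\\
  &h(\xi)=g(\xi,\orr_-)\,k_s(\xi).
\end{split}
\end{equation}
Indeed, $R=1$ at the lower limit, so
$\prt_+Z=h'(r_+)-\int\prt_+R\,h'\,d\xi$, and differentiation with respect to
$r_-$ gives Eq.~(\ref{Z}). For $r_-=\orr_-$ we have $R=1$ and $Z=h(r_+)$, and
for $r_+=\orr_+$ the integral vanishes. The solution is unique, since the
difference of two continuous solutions is reproduced by the integral operator
in Eq.~(\ref{series}) with $\xi=\orr_+$, whose powers tend to zero as in
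Eq.~(\ref{bound}).

By Eq.~(\ref{small}), $h'$ has only an integrable inverse square root
singularity, and $K$ equals $\sqrt{\orr_+-r_+}$ times a smooth function. The
corresponding flux is
\begin{equation}\label{flux}
  \Omega=v_+K+\int_{r_+}^{\orr_+}\left(1+\frac p2\right)K\,dr_+' ,
\end{equation}
where the integral is taken at fixed $r_-$. The first equation (\ref{pair})
follows from Eqs.~(\ref{dv}). The difference $\prt_-\Omega-v_-\prt_-K$ does
not depend on $r_+$ by Eq.~(\ref{EPD}) and vanishes at $r_+=\orr_+$, so the
second one holds too. Comparison with Eq.~(\ref{oms}) shows that
\begin{equation}\label{match}
  \Omega(r_+,\orr_-)=\om_s(r_+).
\end{equation}

This is the point where we depart from Ref.~\cite{kamch23}. There the flux
has to equal the frequency $\om(K,r_+,r_-)$ in the whole plane, which makes the
problem overdetermined. Here this equality is needed only on the line
$r_-=\orr_-$, where it holds for any $f$.

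\section{Number of solitons}

\subsection{General nonlinearity}

We integrate the conservation law between the two $v_+$-characteristics on
which $r_+=\orr_+-\varepsilon$. By Eq.~(\ref{flux}), the flux $\Omega-v_+K$
through them is $O(\varepsilon^{3/2})$. Letting $\varepsilon\to0$, we find
that $\int K\,dx$ is constant while the flow in the well is smooth. At $t=t_b$
the well is a simple wave by assumption (i), so
\begin{equation}\label{transfer}
  \int K\,dx\,\Big|_{t=0}=\int k_s\,dx\,\Big|_{t=t_b}.
\end{equation}

For $t>t_b$, let $X(t)$ be the position of the small-amplitude edge and
\begin{equation}
  I(t)=\int_{X(t)}^\infty K\,dx\ge0 .
\end{equation}
By assumption (ii), the edge has the wave number $k_s$ and the velocity $v_g$,
and it lies in the region $r_-=\orr_-$. Equations (\ref{rate}),
(\ref{goursat}) and (\ref{match}) then give
$dI/dt=\om_s-k_sv_g=-2\pi\,dN/dt$, that is,
\begin{equation}\label{balance}
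  2\pi N(t)+I(t)=\int K\,dx\,\Big|_{t=0}.
\end{equation}

It remains to check that $I\to0$ as $t\to\infty$. This is not obvious, since
the front slope of the well stretches without limit. We put $\tau=t-t_b$ and
label the characteristics of the simple wave by their positions $y$ at
$\tau=0$, so that $x=y+v_+(y)\tau$. Let $y_2$ be the front end of the well.
The label $Y(\tau)$ of the edge grows according to
\begin{equation}
  [1+\tau v_+'(Y)]\frac{dY}{d\tau}=v_g-v_+>0 .
\end{equation}
If $Y$ had a limit smaller than $y_2$, the right-hand side would stay away
from zero. Then $dY/d\tau\ge\mathrm{const}/\tau$ at large $\tau$, and $Y$
would diverge. Hence $Y\to y_2$. Further, Eq.~(\ref{oms}) means that
$k_s\,dv_+=d(k_sv_+-\om_s)$, and therefore
\begin{equation}\label{I}
\begin{split}
  I&=\int_Y^{y_2}k_s(1+\tau v_+')\,dy\\
   &=\int_Y^{y_2}k_s\,dy+\tau(\om_s-k_sv_+)\big|_{y=Y}.
\end{split}
\end{equation}
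From Eq.~(\ref{disp}) we obtain at the edge
\begin{equation}
  \om_s-k_sv_+=\frac{k_s^3}{4c(\al+1)}\le\frac{k_s^3}{4c\al}
  =2\pi\frac{dN}{dt}.
\end{equation}
The function $N(t)$ is increasing and, by Eq.~(\ref{balance}), bounded.
Consequently, $\tau\,dN/dt\to0$ along some sequence of times $\tau\to\infty$.
Along this sequence both terms in Eq.~(\ref{I}) tend to zero, and since $I$ is
monotonic, $I\to0$. Equation (\ref{balance}) now yields the final formula
\begin{equation}\label{N}
  N_+=\frac1{2\pi}\int_{-\infty}^{\infty}K\big(r_+(x,0),r_-(x,0)\big)\,dx ,
\end{equation}
with $K$ given by Eq.~(\ref{K}). The number $N_-$ of left-going solitons is
obtained, under the mirror assumptions, by the replacement $u\to-u$. To use
Eq.~(\ref{N}) one needs neither the solution of the Euler equations nor the
path of the edge.

Identity (\ref{transfer}) rests on assumption (i) alone. Therefore, for a
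pulse which breaks at an interior point, Eq.~(\ref{N}) is exactly as reliable
as the simple-wave formula (\ref{simple}), which was checked numerically for
such a profile in Ref.~\cite{cbk}. Moreover, in Eqs.~(\ref{El}) and
(\ref{goursat})--(\ref{transfer}) we may replace $\orr_+$ by any level
$\lambda$ inside the well and integrate over the region $r_+<\lambda$. Then
Eq.~(\ref{N}) gives, in terms of the two-component initial data, the counting
function of the outgoing wave from which the distribution of soliton
amplitudes is inferred in Ref.~\cite{egs}. We do not examine that inference
here.

\subsection{Power-law nonlinearity}

For $f=\rho^p/p$ with $p>0$ we have $c=\rho^{p/2}$, $r_\pm=u/2\pm c/p$ and
\begin{equation}
  g=c^{-\nu},\quad U=\frac{\nu(\nu+1)}{(r_+-r_-)^2},\quad \nu=\frac1p-\frac12 .
\end{equation}
The variable
\begin{equation}\label{zeta}
  \zeta=1+\frac{2(\xi-r_+)(r_--\orr_-)}{(r_+-r_-)(\xi-\orr_-)}
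\end{equation}
equals unity on the lines $r_+=\xi$ and $r_-=\orr_-$, is greater than $-1$ in
$\mathcal R$, and satisfies
\begin{equation}\nonumber
  \prt_+\zeta\,\prt_-\zeta=\frac{1-\zeta^2}{(r_+-r_-)^2},\quad
  \prt_+\prt_-\zeta=-\frac{2\zeta}{(r_+-r_-)^2}.
\end{equation}
For a function of $\zeta$, Eq.~(\ref{Z}) thus becomes the Legendre equation,
and we recover the classical Riemann function $R=P_\nu(\zeta)$.

It is convenient to replace $r_+$ by the sound velocity which corresponds to
it in the outgoing simple wave,
\begin{equation}\label{c1}
  c_1=\frac p2(r_+-\orr_-)=\frac{\oc+c}2+\frac{pu}4 ,
\end{equation}
and to regard $k_s$ as a function of $c_1$. Equation (\ref{dalpha}) with
$dr_-=0$ gives it in the parametric form
\begin{equation}\label{param}
  c_1=\oc\,\Phi(\al),\qquad k_s=2c_1\sqrt{\al^2-1},
\end{equation}
where $\Phi'/\Phi=-p/\phi_+$ and $\Phi(1)=1$, that is \cite{hoefer},
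\begin{equation}\label{Phi}
  \Phi=\left(\frac2{1+\al}\right)^{\frac p{3p-2}}
  \left(\frac{2+p}{2-p+2p\al}\right)^{\frac{2(p-1)}{3p-2}} .
\end{equation}
We substitute $b=p(\xi-\orr_-)/2$ into Eq.~(\ref{K}), use
$p(r_--\orr_-)/2=c_1-c$, and integrate by parts. The result is
\begin{equation}\label{Kpower}
\begin{split}
  K={}&\left(\frac c{c_1}\right)^{\nu}k_s(c_1)\\
  &+2c_1(c_1-c)\,c^{\nu-1}\int_{c_1}^{\oc}P_\nu'(\zeta)\,
  \frac{k_s(b)}{b^{\nu+2}}\,db ,
\end{split}
\end{equation}
where $\zeta=1+2(b-c_1)(c_1-c)/(bc)$.

Two cases are especially simple. For the quintic equation, $p=2$, we have
$\nu=0$ and $K=k_s(c_1)$. Since now $\al(\al+1)=2\oc^2/c_1^2$, we get
\begin{equation}\label{quintic}
  N_+=\frac1{2\pi}\int\left[8\oc^2-2c_1^2
  -2c_1\sqrt{c_1^2+8\oc^2}\,\right]^{1/2}dx ,
\end{equation}
where $c_1=(\oc+c+u)/2$ at $t=0$. For the model of the unitary Fermi gas,
$p=2/3$, we have $\nu=1$ and
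\begin{equation}\label{unitary}
  K=\frac c{c_1}k_s(c_1)+2c_1(c_1-c)\int_{c_1}^{\oc}\frac{k_s(b)}{b^3}\,db ,
\end{equation}
while Eq.~(\ref{Phi}) is replaced by its limit
$\Phi=\frac2{1+\al}\exp\frac{\al-1}{4(\al+1)}$.

\section{Condition of splitting}

\subsection{Splitting and breaking times}\label{sec:test}

The time $t_s$ is expressed through the same function $R$. Consider the
conserved density $\eta=R(r_+,r_-;\orr_+)/g$ and its flux $Q$. On the lines
$r_+=\orr_+$ and $r_-=\orr_-$ we have $\eta=1/g$. Equations (\ref{dv}),
(\ref{pair}) and (\ref{g}) then show that
\begin{equation}\nonumber
  \prt_\mp(Q-v_\pm\eta)=\mp2c\,\prt_\mp\eta-\left(1-\frac p2\right)\eta=0
\end{equation}
on the line $r_\pm=\orr_\pm$. Thus the fluxes through $\Gamma_+$ and
$\Gamma_-$ keep their background values, and the integral of $\eta$ between
these characteristics decreases at the constant rate $2\oc/\overline g$.
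Suppose that $R>0$ in $\mathcal R$, as is the case for shallow pulses and in
the examples below. Then the integral vanishes exactly when the
characteristics meet, and
\begin{equation}\label{ts}
  t_s=\frac1{2\oc}\int_{x_L}^{x_R}\frac{\overline g}{g}\,
  R(r_+,r_-;\orr_+)\,dx\,\Big|_{t=0}.
\end{equation}

The breaking time is estimated by Lax's argument \cite{lax64}. We
differentiate Eqs.~(\ref{euler}) with respect to $x$ and use Eq.~(\ref{g}).
Along the $v_\pm$-characteristics, the quantities $z_\pm=g\,\prt_xr_\pm$ obey
the equations $dz_\pm/dt=-(2+p)z_\pm^2/(2g)$. Hence the gradients are finite
for $t<t_*$, where
\begin{equation}\label{tstar}
  \frac1{t_*}=\max_{\mathcal R}\frac{2+p}{2g}\cdot
  \max_{x,\pm}\left(-g\,\prt_xr_\pm\right)\Big|_{t=0}.
\end{equation}
So the inequality $t_s\le t_*$ is sufficient for assumption (i). For a fixed
shape with bounded slopes, both times are proportional to the width of the
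pulse. As the depth decreases, $t_*$ grows without limit while $t_s$ stays
finite. The condition therefore restricts the depth, but not the number of
solitons.

The admissible depth is not small. Let us take a dip at rest,
\begin{equation}\label{dip}
  c(x,0)=\oc\left[1-a\left(1-\frac{x^2}{l^2}\right)\right],\qquad |x|\le l .
\end{equation}
For $p=2$ we find $t_s=l/\oc$ and $t_*=l/(2a\oc)$. In this case
$v_\pm=2r_\pm$, and each wave breaks exactly at $t_*$ at its rear boundary.
Thus Eq.~(\ref{quintic}) applies for $a\le1/2$, that is, down to one half of
the background density. Its expansion in $a$ reads
\begin{equation}
  N_\pm=\oc\,l\sqrt{\frac a3}\left[1-\frac{5a}{96}+O(a^2)\right].
\end{equation}
For $p=2/3$ and $a\le1/2$, Eqs.~(\ref{ts}) and (\ref{tstar}) give
\begin{equation}\nonumber
  t_s=\frac l{\oc}\left(1-\frac{2a}3+\frac{4a^2}{15}\right),\qquad
  t_*=\frac l{4a\oc}.
\end{equation}
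The pulse splits before it breaks at least for $a\le0.3$, where the density at
the bottom of the dip is about $0.34\,\orho$.

\subsection{Pulses which break before they split}

One might hope to dispense with assumption (i) by following the edge through
the region where both invariants vary. We shall show that for the power law
with $p\neq1$ this does not lead to a count of solitons. We characterize the
packet by the quantity
\begin{equation}\label{Lambda}
  \Lambda=r_-+\frac{r_+-r_-}{\Phi(\al)}\ge r_+ ,
\end{equation}
which is the value of $r_+$ at which its wave number would vanish if $r_-$
were kept fixed. From Eq.~(\ref{dalpha}) and $\Phi'/\Phi=-p/\phi_+$ we get
\begin{equation}\label{drift}
  d\Lambda=M(\al)\,dr_-,\qquad M=1-\frac{\phi_+-\phi_-}{\phi_+\Phi}.
\end{equation}
Here $M(1)=0$. Using $\phi_\pm'=p+2(p-1)/(2\al\pm1)^2$, we find
\begin{equation}\label{Mprime}
\begin{split}
  M'&=\frac{\phi_+(\phi_-'-p)-\phi_-(\phi_+'-p)}{\Phi\phi_+^2}\\
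    &=\frac{4(p-1)\,[4(1+p)\al^2+2-p]}{\Phi\phi_+^2(4\al^2-1)^2}.
\end{split}
\end{equation}
The square bracket is positive for $\al\ge1$, so $M$ has the sign of $p-1$
for all $k>0$. This is an integrated form of the obstruction found in
Ref.~\cite{sk23}.

Let the wave break on $\Gamma_+$ before the splitting, and let the flow ahead
of the edge remain smooth. The edge starts with $\al=1$, $\Lambda=\orr_+$ and
enters the region $r_-=\orr_-$ with $\Lambda=\orr_++\int M\,dr_-$. After that
$\Lambda$ is constant. If $r_-$ changes monotonically on the way and $p\neq1$,
the integral differs from zero, and there are two possibilities. For
$\Lambda>\orr_+$, Eq.~(\ref{Lambda}) keeps $k$ away from zero, and the time
integral of Eq.~(\ref{rate}) diverges. For $\Lambda<\orr_+$, the packet cannot
pass the characteristic $r_+=\Lambda$, and a part of the pulse is never
absorbed by the DSW.

In both cases the picture of an edge packet which converts the whole pulse
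into finitely many solitons is inconsistent. Thus assumption (i) cannot simply
be dropped from this method. For such pulses the count requires information
from the interior of the DSW, and we do not obtain it here.

\section{Comparison with known formulas}

For a simple wave, $r_-=\orr_-$, we have $K=k_s$, and Eq.~(\ref{N}) reduces to
the result of Ref.~\cite{cbk}.

For $p=1$, Eq.~(\ref{param}) gives $k_s^2=8\oc(\orr_+-r_+)$, and
$\orr_\pm=\pm\oc$. The function
\begin{equation}
  K=2\sqrt{(\orr_+-r_+)(\orr_+-r_-)}
\end{equation}
satisfies Eqs.~(\ref{EPD}) and (\ref{goursat}), so by uniqueness it coincides
with Eq.~(\ref{K}). Hence Eq.~(\ref{N}) reproduces the inverse scattering
result (\ref{JLM}) with its full dependence on both invariants.

For a pulse of small relative depth $a$ and any $f$, Eq.~(\ref{bound}) gives
$R=1+O(a^2)$, so that
\begin{equation}\label{shallow}
  K=\frac{g(r_+,\orr_-)}{g(r_+,r_-)}\,k_s(r_+)\,[1+O(a^2)].
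\end{equation}
The ratio of the two values of $g$ describes the change of length of the
right-going wave on its passage through the left-going one. If the initial
$r_+$ were simply substituted into Eq.~(\ref{simple}), this correction of the
first order in $a$ would be lost. In the leading order, the right-going wave
obeys the KdV equation
\begin{equation}\nonumber
  w_t+\oc w_x-\frac{6ww_x+w_{xxx}}{8\oc}=0
\end{equation}
for $w=\frac23(2+\op)\oc(\orr_+-r_+)$. By Eq.~(\ref{small}), $K\approx2\sqrt w$,
and Eq.~(\ref{N}) becomes Karpman's formula (\ref{karpman}). This check is
valid for non-integrable $f$ as well.

Finally, we compare Eq.~(\ref{N}) with the number $N_+^{\rm as}$ given by the
approximation (\ref{largek}). The total count corresponds to the value of $q$
for which $k$ vanishes on the background. For a shallow dip at rest,
Eq.~(\ref{largek}) then gives $k^2\approx2(1+\op)f'(\orho)(\orho-\rho)$,
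whereas $K^2\approx\frac43(2+\op)f'(\orho)(\orho-\rho)$. Therefore
\begin{equation}\label{ratio}
  \frac{N_+^{\rm as}}{N_+}\to\sqrt{\frac{3(1+\op)}{2(2+\op)}}\qquad(a\to0).
\end{equation}
This ratio is about $1.06$ for $p=2$ and $0.95$ for $p=1/2$, however wide the
pulse is. For other data the difference is larger. A shallow left-going simple
dip has $r_+=\orr_+$, so that Eq.~(\ref{N}) gives $N_+=0$. For $p=2$, its
left-going train corresponds to the density $[\frac{32}3\oc(\oc-c)]^{1/2}$.
Equation (\ref{largek}) assigns to the same dip a right-going train with
$k^2\approx2\sqrt3(\sqrt3-1)\oc(\oc-c)$, which would contain about half as
many solitons as the left-going one. These cases lie outside the range
$k\gg c$ for which Eq.~(\ref{largek}) was derived, and Eq.~(\ref{N}) has no
such restriction.

\section{Conclusion}

We have expressed the number of solitons produced from a two-component pulse
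of the gNLS equation as a single integral over the initial data. Its integrand
is the conserved density of the Euler equations which equals El's wave number
on one family of simple waves and vanishes on the other. This density exists
whether the equation is integrable or not, and for the power law it is given by
the quadrature (\ref{Kpower}). The formula holds in the Gurevich-Pitaevskii
approximation for pulses which split before they break, among them dips of
finite depth released from rest. We have checked it against the analytical
limits listed above, but not against numerical solutions. The number of
solitons for non-integrable pulses which break before splitting remains an
open problem.

\begin{thebibliography}{99}

\bibitem{karpman} V. I. Karpman, Phys. Lett. A \textbf{25}, 708 (1967).

\bibitem{JLM} S. Jin, C. D. Levermore, and D. W. McLaughlin,
Commun. Pure Appl. Math. \textbf{52}, 613 (1999).

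\bibitem{kku} A. M. Kamchatnov, R. A. Kraenkel, and B. A. Umarov,
Phys. Rev. E \textbf{66}, 036609 (2002).

\bibitem{gp73} A. V. Gurevich and L. P. Pitaevskii,
Sov. Phys. JETP \textbf{38}, 291 (1974).

\bibitem{el05} G. A. El, Chaos \textbf{15}, 037103 (2005).

\bibitem{egkkk} G. A. El, A. Gammal, E. G. Khamis, R. A. Kraenkel, and
A. M. Kamchatnov, Phys. Rev. A \textbf{76}, 053813 (2007).

\bibitem{egs} G. A. El, R. H. J. Grimshaw, and N. F. Smyth,
Physica D \textbf{237}, 2423 (2008).

\bibitem{maiden} M. D. Maiden, N. A. Franco, E. G. Webb, G. A. El, and
M. A. Hoefer, J. Fluid Mech. \textbf{883}, A10 (2020).

\bibitem{kamch20} A. M. Kamchatnov, Chaos \textbf{30}, 123148 (2020).

\bibitem{gp87} A. V. Gurevich and L. P. Pitaevskii,
Sov. Phys. JETP \textbf{66}, 490 (1987).

\bibitem{cbk} L. F. Calazans de Brito and A. M. Kamchatnov,
Phys. Rev. E \textbf{104}, 054203 (2021); arXiv:2108.08539.

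\bibitem{kamch23} A. M. Kamchatnov, Chaos \textbf{33}, 093105 (2023);
arXiv:2305.12346.

\bibitem{kamch25} A. M. Kamchatnov, \textit{Asymptotic integrability and its
consequences}, arXiv:2501.15143.

\bibitem{sk23} D. V. Shaykin and A. M. Kamchatnov,
Phys. Fluids \textbf{35}, 062108 (2023); arXiv:2303.16592.

\bibitem{lax71} P. D. Lax, in \textit{Contributions to Nonlinear Functional
Analysis}, edited by E. H. Zarantonello (Academic, New York, 1971), p. 603.

\bibitem{ch} R. Courant and D. Hilbert, \textit{Methods of Mathematical
Physics}, Vol. II (Interscience, New York, 1962).

\bibitem{ludford} G. S. S. Ludford,
Proc. Cambridge Philos. Soc. \textbf{48}, 499 (1952).

\bibitem{ikp} M. Isoard, A. M. Kamchatnov, and N. Pavloff,
EPL \textbf{129}, 64003 (2020); arXiv:1912.04559.

\bibitem{hoefer} M. A. Hoefer, J. Nonlinear Sci. \textbf{24}, 525 (2014).

\bibitem{lax64} P. D. Lax, J. Math. Phys. \textbf{5}, 611 (1964).

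\end{thebibliography}

\end{document}
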